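\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{O(n^{-\infty})}

\title[Law of large numbers for a tagged particle]{Non-equilibrium law of large numbers for a tagged particle in the asymmetric exclusion process in dimension $d\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a law of large numbers for a prescribed tagged particle in the finite-range exclusion process with non-zero drift on $\bb Z^d$, $d\ge2$, started from a product measure of slowly varying parameter. The limit is explicit, and the result holds for all times, also when the particle crosses shocks.
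\end{abstract}

\maketitle

\section{Introduction}

The motion of one marked (tagged) particle is among the oldest questions about the exclusion process \cite{Spi}. When the process starts from a Bernoulli measure of constant density $\rho$, the configuration seen from the particle is stationary, and much is known. Saada \cite{Saa} proved that the particle has velocity $(1-\rho)m$, where $m$ is the mean of the jump law. Central limit theorems were obtained in \cite{KV}, \cite{Kip}, \cite{Var}, \cite{SVY}.

Out of equilibrium, stationarity is lost. The hydrodynamic limit does not replace it, because it describes averages over macroscopic regions and says nothing about the surroundings of one particle. Jara \cite{Jar} singled this out as a central problem, and pointed out that the law of large numbers from a product measure of slowly varying parameter was itself unknown. He found the scaling limit for symmetric long jumps, where the jump rates of the particle are essentially a function of the empirical measure. For finite-range jumps, the usual ways of following a prescribed particle are one-dimensional. They use the order of the particles \cite{Sep}, \cite{JL}, or a local replacement lemma whose proof requires $d=1$ \cite{JLS}.

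The limits to be expected were identified by Rezakhanlou. In the symmetric case the average particle converges to a diffusion \cite{Rez3}. In \cite{Rez2}, which is the work closest to ours, he derived an ordinary differential equation for tagged particles in asymmetric systems. Its right-hand side is discontinuous, and he proved uniqueness of its solutions in the sense of Filippov. As far as we know, it has not been proved that a prescribed particle follows this equation in dimension $d\geq2$. See \cite{Set} for a recent account of the subject.

In this article we prove this for every $d\geq 2$ and every finite-range jump law with non-zero mean whose support generates $\bb Z^d$. Totally asymmetric laws are included. If the initial profile is $\rho_0$, the particle that starts from the macroscopic point $x_0$ is found at time $t$ at $x_0+y(t)m$, where
\[
y(t)=t+\min_{z\geq0}\Big\{z-2\Big(t\int_0^z\rho_0(x_0+sm)\,ds\Big)^{1/2}\Big\}.
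\]
The hydrodynamic solution need not be smooth. The probability of a deviation decays faster than any power of the scaling parameter, so the statement holds for all the particles of a macroscopic region simultaneously. We also prove that the configuration seen from the particle is in local equilibrium. The fluctuations around the limit are not treated here.

The proof has two parts. The first is a pointwise form of the hydrodynamic limit. In a whole macroscopic neighbourhood of a point where the hydrodynamic density is continuous and equal to $\rho$, the process lies \emph{site by site} between two stationary processes of densities $\rho-\eps$ and $\rho+\eps$. This excludes thin filaments of the wrong density, which the hydrodynamic limit cannot see and along which a particle could travel. To prove it, we show that the number of particles in excess of a stationary process drops by a power of the scaling parameter when the density of that process is raised slightly and the region is shrunk slightly. The power does not depend on the size of these changes, so the estimate can be iterated.

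The second part is a local replacement lemma for $d\geq2$. Given the unlabelled configurations at integer times, the tagged particle is a Markov chain with doubly stochastic transitions. Its entropy increases and is at most logarithmic. Since two nearby particles can exchange roles, its conditional law is almost uniform on the particles of a mesoscopic cube most of the time.

Several tools are borrowed. The coupling inequality and the annihilation of discrepancies come from \cite{Lig}, \cite{Rez1}, and the block estimates are variants of those of \cite{GPV}. Raising the density to gain domination is known as sprinkling; see \cite{BT}, \cite{HKT} for the symmetric process on $\bb Z$. The iteration over levels is modelled on De Giorgi's method. Front tracking is due to Dafermos \cite{Daf}, and the passage from Riemann data to general data appears for particle systems in \cite{BGRS}. Slow growth of entropy is used to compare random walks in \cite{BDKY}.

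Section \ref{s2} contains the definitions and the results. In Section \ref{s3} we prove block estimates that hold simultaneously for all perturbations of a stationary process. In Section \ref{s4} we prove the pointwise hydrodynamic limit. In Section \ref{s5} we prove the replacement lemma and the law of large numbers.

\section{The asymmetric exclusion process}
\label{s2}

Let $d\geq2$, and let $p$ be a probability on $\bb Z^d\setminus\{0\}$ with finite support $S$. We assume that $S$ generates $\bb Z^d$ as a group and that
\[
m=\sum_z z\,p(z)\neq0 .
\]
The exclusion process $\eta_t$ on $\{0,1\}^{\bb Z^d}$ has generator
\[
\mc Lf(\eta)=\sum_{x,z}p(z)\,\eta(x)\big(1-\eta(x+z)\big)\big[f(\eta^{x,x+z})-f(\eta)\big],
\]
where $\eta^{x,x+z}$ is $\eta$ with the values at $x$ and $x+z$ exchanged. We construct it from independent Poisson clocks. The clock of the bond $(x,x+z)$ has rate $p(z)$, and when it rings a particle at $x$ jumps to $x+z$ if that site is empty. \emph{All the processes below use the same clocks.} A ring preserves the coordinatewise order of configurations.

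The Bernoulli product measures $\mu_\rho$ are invariant. We write $\nu_\rho$ for the law obtained from $\mu_\rho$ by putting a particle at the origin, and $\tau_x\eta=\eta(x+\cdot)$.

Fix a profile $\rho_0:\bb R^d\to[0,1]$, and let $n$ be the scaling parameter. Let $U_x$ be independent uniform variables on $(0,1)$, independent of the clocks, and set
\[
\eta_0(x)=\mathbf 1\{U_x\leq\rho_0(x/n)\},\qquad \xi^k_0(x)=\mathbf 1\{U_x\leq k\}.
\]
For $k\in[0,1]$ the process $\xi^k_t$ is stationary with law $\mu_k$. It is empty for $k\le0$ and full for $k\ge1$.

A sequence is \emph{negligible}, written $\negl$, if it is $O(n^{-A})$ for every $A$. Events hold \emph{with overwhelming probability} (w.o.p.) if their complements have negligible probability.

\subsection{The tagged particle}

Fix $x_0\in\bb R^d$ and put
\[
u_0(y)=\rho_0(x_0+ym),\qquad h_0(z)=\int_0^zu_0(y)\,dy .
\]
We use the following hypotheses.
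\begin{itemize}
\item[(A)] For almost every $y\in\bb R$, the function $\rho_0$ is continuous at $x_0+ym$.
\item[(B)] $\rho_0$ is bounded away from $0$ and $1$ near $x_0$, and $\sup u_0<1$.
\end{itemize}
They hold if $\rho_0$ is continuous, $\sup\rho_0<1$ and $\rho_0(x_0)>0$. They also allow jumps across surfaces transversal to $m$.

Take $x_n\in\bb Z^d$ with $x_n/n\to x_0$, condition on $\eta_0(x_n)=1$, and tag the particle at $x_n$. Let $X_t$ be its position, and let $X^n_t=X_{tn}/n$.

\begin{theorem}
\label{t1}
Assume \textup{(A)} and \textup{(B)}, and let
\begin{equation}
\label{ey}
y(t)=t+\min_{z\geq0}\big\{z-2\sqrt{t\,h_0(z)}\big\}.
\end{equation}
For all $T,\eps>0$, with overwhelming probability,
\[
\sup_{t\leq T}\big|X^n_t-x_0-y(t)m\big|\leq\eps .
\]
\end{theorem}

For example, let $u_0=a$ on $(-\infty,1)$ and $u_0=b$ on $(1,\infty)$, with $0<a<b<1$. Then $y'=1-a$ until time $1/b$, when the particle crosses the shock, and $y'=1-b$ afterwards.

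\begin{corollary}
Let $\rho_0$ be continuous with $\sup\rho_0<1$, and let $\mc K\subset\{\rho_0>0\}$ be compact. For all $T,\eps>0$, w.o.p.\ every particle that starts at a site $x\in n\mc K$ satisfies the bound of Theorem \ref{t1} with $x_0=x/n$.
\end{corollary}

\begin{proof}
The minimum in \eqref{ey} is attained in $[0,4t]$, so $y(t)$ is jointly continuous in $(x_0,t)$. Let $x_n$ be the site of $n\mc K$ with the largest probability of failure. Theorem \ref{t1}, applied along subsequences on which $x_n/n$ converges, shows that this probability is negligible. Now sum over the $O(n^d)$ sites.
\end{proof}

\subsection{The hydrodynamic limit}

The hydrodynamic equation of the process is $\partial_t\rho+m\cdot\nabla\big(\rho(1-\rho)\big)=0$ \cite{Rez1}. On the line $x_0+\bb Rm$ it reads
\begin{equation}
\label{eburg}
\partial_tu+\partial_y\big(u(1-u)\big)=0,\qquad u(0,\cdot)=u_0 .
\end{equation}
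We recall some classical facts (\cite{Kru}, \cite[Section 3.4]{Eva}). Equation \eqref{eburg} has a unique entropy solution $u$. It takes values in $[0,\sup u_0]$, and $u(t,\cdot)$ depends continuously on $u_0$ in $L^1_{\rm loc}$. Moreover $u=\partial_yh$, where $h$ is the Lipschitz function given by $h(0,\cdot)=h_0$ and
\begin{equation}
\label{ehl}
h(t,y)=\max_{z\in\bb R}\Big\{h_0(z)-\frac{(t-y+z)^2}{4t}\Big\}.
\end{equation}
For $t>0$, the one-sided limits $u(t,y-)\leq u(t,y+)$ are the values of $(t-y+z)/(2t)$ at the smallest and at the largest maximizer.

\begin{theorem}
\label{t2}
Assume \textup{(A)}. Let $t>0$, $y\in\bb R$, $a<u(t,y-)$ and $b>u(t,y+)$. There is a neighbourhood $O$ of $(t,x_0+ym)$ in $[0,\infty)\times\bb R^d$ such that, w.o.p.,
\begin{equation}
\label{esand}
\xi^a_{sn}(x)\leq\eta_{sn}(x)\leq\xi^b_{sn}(x)\quad\text{for all }(s,x/n)\in O .
\end{equation}
\end{theorem}

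This strengthens the conservation of local equilibrium of Landim \cite{Lan}, which concerns the law of finitely many deterministic sites at a fixed time. Our last result is local equilibrium at the random position of the particle.

\begin{theorem}
\label{t3}
Assume \textup{(A)} and \textup{(B)}. For almost every $t$, the function $u(t,\cdot)$ is continuous at $y(t)$ and $y'(t)=1-u(t,y(t))$. For every local function $f$ and all $T,\eps>0$, w.o.p.,
\[
\sup_{t\leq T}\Big|\int_0^t\big\{f(\tau_{X_{sn}}\eta_{sn})-\nu_{u(s,y(s))}(f)\big\}\,ds\Big|\leq\eps .
\]
\end{theorem}

By (B), the event $\eta_0(x_n)=1$ has probability bounded below. Conditioning on it therefore preserves all statements that hold w.o.p., and we do not condition until Section \ref{s5}.

\section{Block estimates for perturbations of equilibrium}
\label{s3}

\subsection{Conventions}

Distances are taken in the maximum norm, and $n$ is large. The constants $c,C$ do not depend on $n$. Our negligible bounds are uniform over the deterministic sites and times involved, so we may intersect polynomially many of the corresponding events. We write $\eta(A)=\sum_{x\in A}\eta(x)$, $\eta^A=\eta(A)/|A|$ and $|\eta-\zeta|=\sum_x|\eta(x)-\zeta(x)|$.

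We use three elementary facts.

\smallskip\noindent\emph{Finite speed.} A chain is a lattice path whose successive bonds, in either orientation, ring at increasing times. In a time $t$, the expected number of chains of $j$ steps from a given site is $(2t)^j/j!$. Hence there is $C_0$ such that, in a given time interval of length $t\geq(\log n)^2$, w.o.p.\ no chain from a given site travels farther than $C_0t$. Particles, and discrepancies between two processes, move along chains.

The theorems only concern times and sites of order $n$. By finite speed, we may and do replace $\bb Z^d$ by a torus whose side is a power of two between $n^2$ and $2n^2$.

\smallskip\noindent\emph{Prescribed rings.} Consider a sequence of $j$ bonds, and let $A$ be the set of their endpoints. The probability that the rings touching $A$ during a unit time interval form exactly this sequence is at least
\begin{equation}
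\label{eforce}
e^{-2|A|}\big(\min_Sp\big)^j/j!\ \geq\ e^{-Cj\log(j+1)} .
\end{equation}

\smallskip\noindent\emph{Directed paths.} A path is directed if its steps belong to $S$. Every $x'\in\bb Z^d$ can be written as $\sum_{z\in S}c_zz$ with integers $|c_z|\leq C_1|x'|$, for a fixed integer $C_1$. Therefore, for $j\geq1$,
\begin{equation}
\label{ereach}
\begin{gathered}
\text{every site within distance $j$ of $x+C_1j\textstyle\sum_{z\in S}z$}\\
\text{is the end of a directed path from $x$ of length at most $Cj$.}
\end{gathered}
\end{equation}

Let $r,L,\Lambda,\ell,R$ be the largest powers of two not exceeding, respectively,
\[
(\log n)^{1/3},\quad(\log n)^{2/3},\quad(\log n)^4,\quad n^{1/(8(d+3)^2)},\quad n^{1/(4d+4)},
\]
and let $\delta_n=(\log n)^{-1/12}$. A \emph{$j$-cube} is an element of the dyadic partition of the torus into cubes of side $j$. The two smallest scales are chosen so that $Cr^2$ or $CL$ prescribed rings have probability $n^{-o(1)}$, while $L^d\gg\log n$. This uses $d\geq2$.

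Fix the local function $f$ of Theorem \ref{t3}. Let $\mc G$ consist of $\eta(0)f(\eta)$ and the functions $\eta(0)(1-\eta(z))$, $z\in S$. For an $\ell$-cube $B$, let $B^\circ$ be the set of $x\in B$ such that all the $g(\tau_x\eta)$, $g\in\mc G$, depend only on sites of $B$. We call $B$ \emph{regular} for $\eta$ if every $L$-cube in $B$ has density within $\delta_n$ of $\eta^B$, and
\[
\Delta_B(\eta):=\max_{g\in\mc G}\Big|\sum_{x\in B^\circ}g(\tau_x\eta)-\ell^d\mu_{\eta^B}(g)\Big|\leq\ell^{d-1/2}.
\]
Let $\mc I(\eta)$ be the number of irregular $\ell$-cubes. We call an $L$-cube \emph{rough} if its density differs by more than $\delta_n$ from that of one of its $r$-cubes.

The uniform law of $j$ particles in a set $A$ is $\mu_{j/|A|}$ conditioned on an event of probability at least $1/(|A|+1)$. The bounded differences inequality thus gives the following, uniformly in the number of particles. Under the uniform law, an $\ell$-cube is irregular with probability at most $e^{-c(\log n)^{7/6}}$, and an $L$-cube is rough with probability at most $e^{-c(\log n)^{1/2}}$.

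A stationary chain enters a set at the same mean rate as it leaves it, and our total jump rate is polynomial in $n$. So w.o.p.\ $\xi^k$ avoids any given set of negligible $\mu_k$-measure up to time $2n^2$. In particular, for fixed $k\in[0,1]$, w.o.p.\ at all these times
\begin{equation}
\label{estat}
\mc I(\xi^k_t)=0,\quad\text{and every $L$-cube has $\xi^k_t$-density within $\delta_n$ of $k$.}
\end{equation}

\subsection{A bound proportional to the perturbation}

Fix a starting time $s\leq n^2$. A \emph{cell} is a pair $(x,I)$, where $x$ is a site and $I=[s+i\Lambda,s+(i+1)\Lambda)\subset[s,s+n^2]$ with $i$ an integer. Consider the times at which some $r$-cube within distance $\Lambda^2$ of $x$ has $\zeta_t$-density differing by more than $2\delta_n$ from that of the $\ell$-cube containing it. The cell is \emph{bad} for the process $\zeta$ if these times fill more than a quarter of $I$.

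\begin{lemma}
\label{l1}
Fix $k\in(0,1)$. W.o.p.\ the following holds simultaneously for all configurations $\zeta_s$. If $\zeta$ is the process started from $\zeta_s$ at time $s$, and $K=|\zeta_s-\xi^k_s|$, then
\begin{itemize}
\item[i)] $\int_s^{s+n^2}\mc I(\zeta_t)\,dt\leq\ell^3K$;
\item[ii)] at most $\ell^{d+4}K$ cells are bad for $\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
We take $s=0$ and begin with an exponential estimate. Let
\[
\mc D(\psi)=\langle\psi,-\mc L\psi\rangle_{\mu_k}=\frac14\sum_{x,z}p(z)\int\big(\psi(\eta^{x,x+z})-\psi(\eta)\big)^2d\mu_k .
\]
The Feynman--Kac formula gives, for a potential $V_t$ piecewise constant in time,
\[
\log\bb E\exp\int_0^{n^2}V_t(\xi^k_t)\,dt\leq\int_0^{n^2}\sup_{\mu_k(\psi^2)=1}\big\{\mu_k(V_t\psi^2)-\mc D(\psi)\big\}\,dt .
\]
This needs invariance but not reversibility \cite[Appendix 1, Section 7]{KL}.

For each $j$-cube $B$, let $E_B$ be an event depending on the sites of $B$, with probability at most $\gamma$ under each uniform law. Condition $\mu_k$ on $\eta(B)$ and on the configuration outside $B$. The resulting law $\pi$ is uniform, and
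\[
\pi(\psi^2\mathbf 1_{E_B})\leq2\gamma\,\pi(\psi^2)+2\operatorname{Var}_\pi\psi .
\]
The nearest-neighbour symmetric exclusion process in $B$ has spectral gap at least $cj^{-2}$, for any number of particles (see \cite{CLR}). A nearest-neighbour exchange is a product of a bounded number of exchanges along steps of $S$. Hence, for any family $\mc A$ of $j$-cubes,
\[
\sum_{B\in\mc A}\mu_k(\psi^2\mathbf 1_{E_B})\leq2\gamma|\mc A|\,\mu_k(\psi^2)+Cj^2\mc D(\psi).
\]
Let $\xi^F$ be the process started from $\xi^k_0$ with the values on a deterministic set $F$ flipped. Its initial law has density at most $C^{|F|}$ with respect to $\mu_k$. So, for deterministic piecewise constant families $\mc A_t$ and $H>0$,
\begin{equation}
\label{efk}
\bb P\Big(\int_0^{n^2}\sum_{B\in\mc A_t}\mathbf 1_{E_B}(\xi^F_t)\,dt\geq H\Big)\leq C^{|F|}\exp\Big\{-\frac c{j^2}\Big(H-2\gamma\int_0^{n^2}|\mc A_t|\,dt\Big)\Big\}.
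\end{equation}
Every $\zeta$ is of the form $\xi^F$ with $|F|=K$, and there are at most $n^{CK}$ such sets.

For $K=0$, claim i) follows from \eqref{estat}. For $K\geq1$, apply \eqref{efk} to all the $\ell$-cubes, with $E_B$ the event that $B$ is irregular and $H=\ell^3K$. Since $\gamma$ is negligible, i) fails with probability at most $\sum_{K\geq1}n^{CK}e^{-c\ell K}=\negl$.

If $(x,I)$ is bad, then for a time at least $\Lambda/8$ there is an irregular $\ell$-cube within distance $\Lambda^2$ of $x$, or for a time at least $\Lambda/8$ there is a rough $L$-cube within that distance. By i), at most $C\ell^{d+3}K$ cells are of the first kind.

Suppose that more than $(7\Lambda^2)^dK$ cells are of the second kind. We can then select $K+1$ of them so that any two with the same interval have sites more than $3\Lambda^2$ apart. For a given $F$ and a given selection, let $\mc A_t$ be the family of $L$-cubes within distance $\Lambda^2$ of a selected cell whose interval contains $t$. Apply \eqref{efk} to the event of being rough, with $H=(K+1)\Lambda/8$. Since $\gamma\Lambda^{2d}\to0$, the probability is at most $C^K\exp\{-c(K+1)\Lambda/L^2\}$. There are at most $n^{C(K+1)}$ choices of $F$ and of the selection, and $\Lambda/L^2\geq c(\log n)^{8/3}$. The sum over $K\geq0$ is negligible, which proves ii).
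\end{proof}

\section{The pointwise hydrodynamic limit}
\label{s4}

In this section we prove Theorem \ref{t2}. Say that $\eta$ is \emph{$k$-dominated} on a bounded set $O\subset[0,\infty)\times\bb R^d$ if
\[
\sup_{(t,x/n)\in O}\bb P\big(\eta_{tn}(x)>\xi^k_{tn}(x)\big)=\negl .
\]
Let $W(t,x)$ be the infimum of the $k\in[0,1]$ such that $\eta$ is $k$-dominated on a neighbourhood of $(t,x)$. If $W<k$ on a compact set, then $\eta$ is $k$-dominated on a neighbourhood of that set. Put $w(t,y)=W(t,x_0+ym)$. By finite speed,
\begin{equation}
\label{einit}
w(0,y)\leq u_0^*(y):=\lim_{\theta\downarrow0}\ \sup_{|x-x_0-ym|<\theta}\rho_0(x).
\end{equation}
The function $u_0^*$ is upper semicontinuous, and equals $u_0$ almost everywhere by (A). Our aim is to show that $w(t,y)\leq u(t,y+)$.

\subsection{Propagation of upper bounds}

A discontinuity between the densities $k$ and $\rho$ has speed $1-k-\rho$. The next result says that the region where $w>k$ spreads no faster than these speeds allow.

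\begin{proposition}
\label{p1}
Let $0\leq k\leq M\leq1$. Let $\alpha(t)$ and $\beta(t)$ be affine functions, with respective slopes $v_1>1-2k$ and $v_2<1-k-M$, and let
\[
\mc T=\{(t,y):t_0\leq t\leq t_1,\ \alpha(t)\leq y\leq\beta(t)\}.
\]
If $w\leq M$ on $\mc T$ and $w(t_0,\cdot)\leq k$ on $[\alpha(t_0),\beta(t_0)]$, then $w\leq k$ in the interior of $\mc T$.
\end{proposition}

We deduce it from the following lemma. What matters is that the error is proportional to $K$, and that the factor $\ell^{-1/2}$ does not depend on $k'-k$.

\begin{lemma}
\label{l2}
Fix $0<k<k'<1$, $M\in[k',1]$ and $T>0$. Let $\chi\geq0$ be smooth and compactly supported on $[0,T]\times\bb R^d$, with
\begin{equation}
\label{esuper}
\partial_t\chi+v\,m\cdot\nabla\chi\leq0
\end{equation}
for all $v$ in a neighbourhood of $[1-k'-M,1-2k']$. Let $\zeta$ start at time $sn$ from a configuration determined by the past, with $\xi^k_{sn}\leq\zeta_{sn}\leq\xi^M_{sn}$. Put $K=|\zeta_{sn}-\xi^k_{sn}|$ and
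\[
G(t)=\bb E\sum_x\chi(t,x/n)\big(\zeta_{tn}(x)-\xi^{k'}_{tn}(x)\big)^+ .
\]
Then, uniformly in $0\le s\leq t\leq T$ and in $\zeta_{sn}$,
\[
G(t)\leq G(s)+C\ell^{-1/2}\,\bb EK+\negl .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p1}]
We may assume $k<M$. Take $\eps>0$ so small that $k+2\eps<M$ and $v_2<1-(k+2\eps)-M'$, where $M'=\min(M+\eps,1)$. Write the points of $\bb R^d$ as $x=x_0+ym+x^\perp$ with $x^\perp$ orthogonal to $m$, and let $\|\cdot\|$ be the Euclidean norm. For $0\leq a<\theta$ put
\[
O_a=\{(t,x):t_0\leq t\leq t_1,\ \alpha(t)+a\leq y\leq\beta(t)-a,\ \|x^\perp\|\leq\theta-a\}.
\]
For all small $\theta$, $\eta$ is $M'$-dominated on $O_0$, and $(k+\eps)$-dominated on its section $t=t_0$.

Fix an integer $J$. For $0\leq i\leq J$, let $k_i=k+\eps+i\eps/J$, $a_i=i\theta/(2J)$ and
\[
N_i=\sup_t\ \bb E\sum_{x:(t,x/n)\in O_{a_i}}\big(\eta_{tn}(x)-\xi^{k_i}_{tn}(x)\big)^+ .
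\]
We claim that, with $C$ depending on $J$,
\begin{equation}
\label{eiter}
N_{i+1}\leq C\ell^{-1/2}N_i+\negl .
\end{equation}
Since $N_0\leq Cn^d$, this gives $N_J=O(n^d\ell^{-J/2})$. But $k_J=k+2\eps$ and $a_J=\theta/2$ do not depend on $J$, and $\ell$ is of the order of a fixed power of $n$. So $\eta$ is $(k+2\eps)$-dominated on $O_{\theta/2}$. Letting $\theta\to0$ and then $\eps\to0$ proves the proposition.

To prove \eqref{eiter}, let $\phi$ be smooth and non-decreasing, equal to $0$ up to $(a_i+a_{i+1})/2$ and to $1$ from $a_{i+1}$ on. The function
\[
\chi(t,x)=\phi(y-\alpha(t))\,\phi(\beta(t)-y)\,\phi(\theta-\|x^\perp\|)
\]
equals $1$ on $O_{a_{i+1}}$ and satisfies \eqref{esuper} for all $v\in[v_2,v_1]$. Let
\[
H(t)=\bb E\sum_x\chi(t,x/n)\big(\eta_{tn}(x)-\xi^{k_{i+1}}_{tn}(x)\big)^+ .
\]
Then $H(t_0)$ is negligible and $N_{i+1}\leq\sup_{[t_0,t_1]} H$.

Let $A_s$ be the section of $O_{a_i}$ at time $s$. There is $\delta>0$ such that $A_s$ contains the $C_0\delta$-neighbourhood of the support of $\chi(t,\cdot)$ whenever $t_0\leq s\leq t\leq\min(s+\delta,t_1)$. Start $\zeta$ at time $sn$ from
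\[
\zeta_{sn}=\xi^{k_i}_{sn}\vee\big((\eta_{sn}\wedge\xi^{M'}_{sn})\mathbf 1_{nA_s}\big).
\]
Lemma \ref{l2} applies with the levels $k_i,k_{i+1},M'$, and we have $\bb EK\leq N_i$ and $G(s)\leq H(s)$. W.o.p.\ $\eta_{sn}\leq\zeta_{sn}$ on $nA_s$, so finite speed gives $H(t)\leq G(t)+\negl$. Thus
\[
H(t)\leq H(s)+C\ell^{-1/2}N_i+\negl .
\]
A bounded number of such steps covers $[t_0,t_1]$, and \eqref{eiter} follows.
\end{proof}

\subsection{Transport and annihilation of discrepancies}

We now prove Lemma \ref{l2}. We take $s=0$ to lighten the notation, and in this subsection $t$ denotes unscaled time. Write
\[
\eps=k'-k,\qquad\xi'=\xi^{k'},\qquad D_t=(\zeta_t-\xi'_t)^+,\qquad\sigma_t=\zeta_t\vee\xi'_t=\xi'_t+D_t .
\]
The sites with $\zeta>\xi'$ are the \emph{positive discrepancies}, and those with $\zeta<\xi'$ the \emph{negative} ones. A ring on a bond that joins discrepancies of opposite signs annihilates both. Any other ring moves a discrepancy along the bond or leaves it in place. We can therefore follow each positive discrepancy until it is annihilated. Since $\xi^k\leq\xi'$, there are at most $K$ of them, and $|\zeta_t-\xi^k_t|=K$ at all times.

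Call an $\ell$-cube \emph{dense} at time $t$ if the concentric cube of side $5\ell$ contains at least $\eps\ell^d/2$ sites with $\zeta_t>\xi^k_t$. At most $CK\ell^{-d}$ cubes are dense. Let $Y_t$ be the number of positive discrepancies that lie in cubes which are not dense. The next lemma says that such discrepancies are short-lived.

\begin{lemma}
\label{l3}
$\bb E\int_0^{Tn}Y_t\,dt\leq\ell^{d+5}\,\bb EK+\negl$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l2}]
Let $\chi_t(x)=\chi(t/n,x/n)$ and $j_{x,z}(\eta)=\eta(x)(1-\eta(x+z))$. A ring acts on configurations by a monotone map $\Phi$, so $\Phi\zeta\vee\Phi\xi'\leq\Phi\sigma$. The value of $D$ after the ring is thus at most $\Phi\sigma-\Phi\xi'$. Since $\chi\geq0$, the derivative of $\bb E\sum_x\chi_t(x)D_t(x)$ is at most the expectation of
\begin{equation}
\label{egen}
\sum_x\partial_t\chi_t(x)D_t(x)+\sum_{x,z}p(z)\big(\chi_t(x+z)-\chi_t(x)\big)\big(j_{x,z}(\sigma_t)-j_{x,z}(\xi'_t)\big).
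\end{equation}
Notice that $|j_{x,z}(\sigma)-j_{x,z}(\xi')|\leq D(x)+D(x+z)$. We expand $\chi$ to first order and freeze its derivatives at the centre of each $\ell$-cube. This shows that $n$ times \eqref{egen} is at most
\[
\sum_B\big(\Gamma_B+CD_t(\partial B)\big)+C\ell K/n .
\]
Here $\partial B\subset B$ is a boundary layer of fixed width, and
\[
\Gamma_B=\partial_t\chi\;D_t(B)+\nabla\chi\cdot\sum_zz\,p(z)\sum_{x\in B^\circ}\big(j_{x,z}(\sigma_t)-j_{x,z}(\xi'_t)\big),
\]
with the derivatives of $\chi$ taken at time $t/n$ and at the rescaled centre of $B$.

The cubes that are not dense contribute at most $CY_t$. For a dense cube we use $D_t(\partial B)\leq C\ell^{d-1}$. Since $a(1-a)-b(1-b)=(a-b)(1-a-b)$, we also have
\[
\Gamma_B\leq D_t(B)\Big\{\partial_t\chi+\big(1-\sigma_t^B-(\xi'_t)^B\big)m\cdot\nabla\chi\Big\}+C\Delta_B(\sigma_t)+C\Delta_B(\xi'_t).
\]
Recall that $\xi'\leq\sigma\leq\xi^M$. By \eqref{estat} and \eqref{esuper}, w.o.p.\ the expression in braces is non-positive and $\Delta_B(\xi'_t)\leq\ell^{d-1/2}$. So, up to a negligible term, the increase of $G$ is at most
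\begin{equation}
\label{emain}
C\ell^{-1/2}\,\bb EK+\frac Cn\,\bb E\int_0^{Tn}\Big(Y_t+\sum_{B\text{ dense}}\Delta_B(\sigma_t)\Big)dt .
\end{equation}

The process $\sigma$ is not an exclusion process, because it loses a particle at each annihilation. Let $t_i=i\sqrt n$. On $[t_i,t_{i+1})$, let $\tilde\sigma$ be the exclusion process started from $\sigma_{t_i}$. Then $\tilde\sigma_t\geq\sigma_t$, and $|\tilde\sigma_t-\sigma_t|$ is the number of annihilations since $t_i$. There are at most $K$ annihilations in all, so
\[
\int_0^{Tn}|\tilde\sigma_t-\sigma_t|\,dt\leq\sqrt n\,K .
\]
Moreover $|\sigma_{t_i}-\xi'_{t_i}|\leq K$. Lemma \ref{l1} i), applied at level $k'$ at each time $t_i$, gives w.o.p.
\[
\int_0^{Tn}\mc I(\tilde\sigma_t)\,dt\leq C\sqrt n\,\ell^3K .
\]
Changing one site of $B$ changes $\Delta_B$ by at most a constant. Therefore
\[
\sum_{B\text{ dense}}\Delta_B(\sigma_t)\leq C\ell^{-1/2}K+C\ell^d\,\mc I(\tilde\sigma_t)+C|\tilde\sigma_t-\sigma_t| .
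\]
Together with Lemma \ref{l3}, these estimates bound \eqref{emain} by
\[
C\big(\ell^{-1/2}+\ell^{d+5}n^{-1}+\ell^{d+3}n^{-1/2}\big)\bb EK+\negl .
\]
By the choice of $\ell$, the first term in parentheses is the largest.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
Call a positive discrepancy \emph{exposed} if a directed path of length at most $Cr$ leads from it to a negative one, with $C$ as in \eqref{ereach}. We may take the path self-avoiding. Let $Z_t$ be the number of exposed discrepancies.

If the path has $j$ bonds, ringing them in order $j$ times pushes all the particles on the path to its end, in any configuration. After these rings $\zeta$ and $\xi'$ are ordered on the path, so an annihilation has occurred on it. By \eqref{eforce}, a discrepancy exposed at time $t$ thus leads to an annihilation within distance $Cr$ during $[t,t+1]$ with conditional probability at least $e^{-Cr^2\log r}=n^{-o(1)}$. We sum over sites and integrate in $t$. Each annihilation receives weight at most $Cr^d$, so
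\begin{equation}
\label{eZ}
\bb E\int_0^{Tn+\Lambda}Z_t\,dt\leq n^{o(1)}\,\bb EK .
\end{equation}

We now work on an event of overwhelming probability. On it, finite speed holds in each interval $I=[i\Lambda,(i+1)\Lambda)$, and \eqref{estat} holds at the levels $k$ and $k'$. By Lemma \ref{l1} ii), we may also assume that at most $\ell^{d+4}K$ cells are bad for $\zeta$, and that none is bad for $\xi'$.

Consider the pairs made of a positive discrepancy and an interval $I$, such that at some time of $I\cap[0,Tn]$ the discrepancy lies in a cube $B$ that is not dense. Each pair contributes at most $\Lambda$ to $\int_0^{Tn}Y_t\,dt$. For at most $K$ pairs, the discrepancy is annihilated during $I$. For at most $\ell^{d+4}K$ pairs, the cell $(x,I)$ is bad for $\zeta$, where $x$ is the position of the discrepancy at the start of $I$.

We claim that in every other pair the discrepancy is exposed during at least half of $I$. It stays within distance $C_0\Lambda$ of $x$. By finite speed for the sites with $\zeta>\xi^k$, the cube $B$ and each $\ell$-cube adjacent to it contain fewer than $\eps\ell^d/2$ such sites throughout $I$. These cubes therefore have $\zeta$-density at most $k+\eps/2+\delta_n$. The cell is bad for neither process. Hence, during at least half of $I$, every $r$-cube $A$ within distance $\Lambda^2$ of $x$ satisfies
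\[
\zeta_t^A\leq k+\eps/2+3\delta_n<k'-3\delta_n\leq(\xi'_t)^A ,
\]
and so contains a negative discrepancy. By \eqref{ereach} with $j=r$, all the sites of one such cube can be reached from our discrepancy by directed paths of length at most $Cr$. This proves the claim. It follows that
\[
\int_0^{Tn}Y_t\,dt\leq\Lambda(1+\ell^{d+4})K+2\int_0^{Tn+\Lambda}Z_t\,dt ,
\]
and \eqref{eZ} finishes the proof.
\end{proof}

\subsection{Identification of the bound}

From now on we use only \eqref{einit} and Proposition \ref{p1}. The case $M=1$, $v_1=2$, $v_2=-2$ of the proposition reads
\begin{equation}
\label{econe}
\begin{gathered}
\text{if $w(t_0,\cdot)\leq k$ on $[\alpha,\beta]$, then for $t>0$,}\\
\text{$w(t_0+t,\cdot)\leq k$ on $(\alpha+2t,\beta-2t)$.}
\end{gathered}
\end{equation}
For $a,b\in[0,1]$, put $v(a,b)=1-a-b$ if $a\leq b$, and $v(a,b)=1-2b$ if $a>b$.

\begin{lemma}
\label{l4}
Suppose that $w(t_0,\cdot)\leq a$ on $(y_0-\theta,y_0)$ and $w(t_0,\cdot)\leq b$ on $(y_0,y_0+\theta)$. In the region
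\[
\mc R=\{(t_0+t,y_0+y):0<t<\theta/4,\ |y|<\theta-2t\}
\]
we have $w\leq\max(a,b)$. Moreover, $w\leq a$ where $y<v(a,b)t$, and $w\leq b$ where $y>v(a,b)t$.
\end{lemma}

Nothing is assumed at the point $y_0$ itself.

\begin{proof}
Translate so that $(t_0,y_0)=(0,0)$. Let $M_0=\max(a,b)$ and $M=\max(M_0,\sup_{\mc R}w)$. We have two bounds in $\mc R$:
\begin{align}
w&\leq k\quad\text{for }y>(1-2k)t,&&\text{if }b\leq k\leq1,\label{eR}\\
w&\leq k\quad\text{for }y<(1-k-M)t,&&\text{if }a\leq k\leq M.\label{eL}
\end{align}
For \eqref{eR}, apply Proposition \ref{p1} with upper bound $1$, base $[\eps,\theta-\eps]$, $v_2=-2$ and $v_1\downarrow1-2k$, and let $\eps\to0$. For \eqref{eL}, note that $w(\eps,\cdot)\leq a$ on $[-\theta+3\eps,-3\eps]$ by \eqref{econe}. Apply the proposition from this base at time $\eps$, with $v_1=2$, $v_2\uparrow1-k-M$ and $t_1<\theta/4$. The set $\mc T$ lies in $\mc R$, where $w\leq M$. Now let $\eps\to0$.

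Suppose that $M>M_0$. Use \eqref{eL} with $k=M_0$, and \eqref{eR} with $k=(M_0+2M)/3$. The two regions cover $\mc R$, so $\sup_{\mc R}w\leq(M_0+2M)/3<M$, a contradiction. Hence $M=M_0$. The remaining claim is \eqref{eL} with $k=a$ if $a\leq b$, and \eqref{eR} with $k=b$ if $a>b$.
\end{proof}

\begin{proposition}
\label{p2}
For all $t>0$ and $y\in\bb R$, we have $w(t,y)\leq u(t,y+)$.
\end{proposition}

\begin{proof}
Let $\bar u_0\geq u_0^*$ be continuous, piecewise linear, at most $1$, and equal to $1$ outside a compact interval. Let $\bar u$ be the entropy solution with this initial value. Such functions approximate $u_0$ in $L^1_{\rm loc}$, because $u_0^*$ is upper semicontinuous and equals $u_0$ almost everywhere.

\smallskip\noindent\emph{Step 1: a barrier.} Let $1/\delta$ be an integer and $V(0,\cdot)=\delta\lceil\bar u_0/\delta\rceil$. Apart from its values at finitely many points, which we ignore, this is a step function with $O(1/\delta)$ jumps, all of size $\delta$. Define $V(t,\cdot)$ by moving a jump with left value $a$ and right value $b$ at speed $v(a,b)$. When jumps collide, replace them by the single jump between the outer values, or by none if these are equal.

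A collision never produces a downward jump. Indeed, the speeds of colliding jumps decrease strictly from left to right. Two consecutive downward jumps of size $\delta$ have increasing speeds. If an upward jump from $a$ to $b$ is followed by a downward one, then $1-a-b>1-2(b-\delta)$, so $b-a>2\delta$. Thus every downward jump in the collision, except possibly the leftmost jump, follows an upward jump of size at least $3\delta$. There is at least one upward jump, so the total is non-negative.

Each collision reduces the number of jumps, so $V$ is defined for all times. Its downward jumps have size $\delta$ and move on straight lines issued from time $0$.

\smallskip\noindent\emph{Step 2: comparison.} The paths of the jumps form a finite union of closed segments and half-lines. We claim that $w\leq V$ outside this set. This is true at time $0$ by \eqref{einit}. If it is true before time $t$, it is true at time $t$ by \eqref{econe}. If it is true at time $t$, it remains true for a short time, by Lemma \ref{l4} at the finitely many exceptional points and by \eqref{econe} elsewhere. This proves the claim. If $t>0$ is not a collision time, Lemma \ref{l4} applied slightly before $t$ also shows that $w(t,y)\leq\max V(t,y\pm)$ for every $y$.

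\smallskip\noindent\emph{Step 3: a one-sided bound.} Let $y<y'$ be points where $V(t,\cdot)$ does not jump. Then
\begin{equation}
\label{eol}
V(t,y)\leq V(t,y')+\delta+\frac{y'-y}{2t}.
\end{equation}
This is clear if there is no downward jump in $(y,y')$. Otherwise let $b$ and $b'$ be the right values of the first and the last one. Then $V(t,y)\leq b+\delta$ and $V(t,y')\geq b'$. These two jumps have speeds $1-2b$ and $1-2b'$, and were in the same order at time $0$. So $y'-y\geq2(b-b')t$, and \eqref{eol} follows.

\smallskip\noindent\emph{Step 4: the limit $\delta\to0$.} The total variation of $V(t,\cdot)$ is bounded uniformly in $t$ and $\delta$, and all speeds lie in $[-1,1]$. So the functions $V$ are relatively compact in $C([0,T];L^1_{\rm loc})$ for each $T$. The upward jumps are admissible shocks moving at the Rankine--Hugoniot speed. In Kru\v zkov's inequality for the entropy $|V-k|$, a downward jump makes an error per unit time of at most
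\[
\int_b^{b+\delta}\big|(1-2s)-(1-2b)\big|\,ds=\delta^2 .
\]
There are $O(1/\delta)$ of them. Hence every limit is an entropy solution, and $V\to\bar u$.

Fix $t>0$, $y$ and $\theta>0$, and take a time $t'\in(t-\delta,t)$ without collisions. By Step 2 and \eqref{econe}, $w(t,y)$ is at most the largest one-sided value of $V(t',\cdot)$ on $[y-3\delta,y+3\delta]$. Average \eqref{eol} over $y'\in[y+4\delta,y+4\delta+\theta]$ and let $\delta\to0$. We obtain
\[
w(t,y)\leq\frac1\theta\int_y^{y+\theta}\bar u(t,y')\,dy'+\frac\theta{2t}.
\]
Let $\bar u_0\to u_0$ in $L^1_{\rm loc}$, and then $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Proposition \ref{p2}, $\eta$ is $b$-dominated on a neighbourhood of $(t,x_0+ym)$. If $\eta(x)>\xi^b(x)$ at a stopping time, this persists for a unit of time with probability at least $e^{-2}$. So the probability that it happens at some time in $[s_1,s_2]$ is at most
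\[
e^2\int_{s_1}^{s_2+1}\bb P\big(\eta_s(x)>\xi^b_s(x)\big)\,ds .
\]
Summing over $x$ gives the upper bound in \eqref{esand} on a smaller neighbourhood.

For the lower bound, apply this to the holes. They form an exclusion process with the same clocks, jump law $p(-\cdot)$, drift $-m$ and profile $1-\rho_0$, built from the variables $1-U_x$. The corresponding solution of \eqref{eburg} is $1-u(t,-y)$.
\end{proof}

\section{Law of large numbers for $X^n_t$}
\label{s5}

\subsection{The local replacement lemma}

Fix $\kappa>0$. An $R$-cube $Q$ is \emph{good} for $\eta$ if the following two conditions hold.
\begin{itemize}
\item[i)] Every $L$-cube in $Q$ has density at least $\kappa$.
\item[ii)] For every $x$ within distance $R$ of $Q$ and all linearly independent $e,e'\in S$, the set $\{x+ie+je':0\leq i,j\leq L\}$ contains at least five empty sites.
\end{itemize}
Let $Q(x)$ be the $R$-cube containing $x$, and let $Q_s=Q(X_s)$. For a local function $g$, define
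\[
\bar g_s=\sum_{B\subset Q_s}\frac{\eta_s(B)}{\eta_s(Q_s)}\,\nu_{\eta_s^B}(g),
\]
where the sum runs over $\ell$-cubes.

\begin{proposition}
\label{p3}
Let $g$ be $f$ or one of the functions $1-\eta(z)$, $z\in S$. For all $T,\eps>0$, w.o.p.,
\[
\sup_{t\leq Tn}\Big|\int_0^t\mathbf 1\{Q_s\text{ is good for }\eta_s\}\big(g(\tau_{X_s}\eta_s)-\bar g_s\big)\,ds\Big|\leq\eps n .
\]
\end{proposition}

The proposition does not require the density to be nearly constant in $Q_s$, so it also applies inside a shock. Let $\langle g\rangle_{Q,\eta}$ be the average of $g(\tau_x\eta)$ over the particles $x\in Q$, and put
\[
F(\eta,x)=\mathbf 1\{Q(x)\text{ is good for }\eta\}\big(g(\tau_x\eta)-\langle g\rangle_{Q(x),\eta}\big).
\]
The main step is the following lemma.

\begin{lemma}
\label{l5}
Let $\Theta=\lfloor\sqrt n\rfloor$. Uniformly over the initial configuration and the choice of the tagged particle,
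\[
\Big|\bb E\int_0^\Theta F(\eta_s,X_s)\,ds\Big|\leq n^{-1/8+o(1)}\,\Theta .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p3}]
Cut time into intervals of length $\Theta$. The integral of $F(\eta_s,X_s)$ over each interval is bounded by $C\Theta$. By Lemma \ref{l5}, its conditional mean given the past is $o(\Theta)$. Azuma's inequality gives
\[
\bb P\Big(\sup_{t\leq Tn}\Big|\int_0^tF(\eta_s,X_s)\,ds\Big|>\frac{\eps n}2\Big)\leq2e^{-c\sqrt n}.
\]

It remains to compare $\langle g\rangle_{Q_s,\eta_s}$ with $\bar g_s$. The function $\eta(0)g(\eta)$ belongs to $\mc G$ and has $\mu_\rho$-mean $\rho\,\nu_\rho(g)$. A good cube contains at least $\kappa R^d$ particles. So, if $Q_s$ is good and contains $\mc I_s$ irregular $\ell$-cubes,
\begin{equation}
\label{eav}
\big|\langle g\rangle_{Q_s,\eta_s}-\bar g_s\big|\leq C\ell^{-1/2}+C(\ell/R)^d\,\mc I_s .
\end{equation}
Now cut time into intervals of length $\sqrt R$. At the start $s_0$ of an interval, let $\zeta_{s_0}$ equal $\eta_{s_0}$ within distance $3R$ of $X_{s_0}$, and $\xi^{1/2}_{s_0}$ elsewhere. By finite speed, w.o.p.\ $\zeta_s=\eta_s$ on $Q_s$ throughout the interval. By Lemma \ref{l1} i) with $K\leq CR^d$, the integral of $\mc I_s$ over the interval is at most $C\ell^3R^d$. The integral of the last term in \eqref{eav} is then at most $C\ell^{d+3}=o(\sqrt R)$. Summing over the intervals finishes the proof.
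\end{proof}

To prove Lemma \ref{l5}, let $\Pi_{\eta,\eta'}(x,o)$ be the probability that the particle starting at $x$ is at $o$ at time $1$, given that $\eta_0=\eta$ and $\eta_1=\eta'$. Each realization of the clocks maps the particles of $\eta$ bijectively onto those of $\eta_1$. The matrix $\Pi_{\eta,\eta'}$ is therefore doubly stochastic. For two particles $x\neq x'$ of $\eta$, put
\[
c_\eta(x,x')=\bb E_\eta\sum_o\Pi_{\eta,\eta_1}(x,o)\,\Pi_{\eta,\eta_1}(x',o).
\]
This measures how easily the two particles can be confused after a unit of time.

\begin{lemma}
\label{l6}
Let $Q$ be good for $\eta$. Any two particles in $Q$ are joined by a sequence of at most $CR$ distinct particles, all within distance $R$ of $Q$, in which consecutive ones satisfy $c_\eta\geq e^{-CL\log L}$.
\end{lemma}

\begin{proof}
Every $L$-cube in $Q$ contains a particle. It is thus enough to join two particles of $Q$ at distance at most $2L$ by a sequence of length $CL$, and to erase loops at the end.

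By \eqref{ereach}, there are directed paths of length at most $CL$ from these two particles to a common site $o$. We may take them self-avoiding and meeting only at $o$. Their union is a simple path, and we list the particles on it in order. Let $x,x'$ be two consecutive ones. Either one is joined to the other by a directed path with empty interior, or both are joined in this way to the empty site $o$. In both cases, at most $CL$ rings move these two particles, and no others, to sites $a$ and $a+e$ with $e\in S$.

Since $d\geq2$, there is $e'\in S$ linearly independent of $e$. We now empty the sites
\[
b_0=a+e',\qquad b_1=a+e'+e,\qquad b_2=a+e'+2e ,
\]
in this order. To empty a site $b$, choose an empty site $b+ie+je'$ with $i,j\geq0$ and $i+j$ minimal, and a path to it from $b$ with steps $e$ and $e'$. All the other sites of this path are occupied. Ringing its bonds from the last to the first empties $b$ and fills the chosen site. Before any of these three operations, at most four sites that were empty in $\eta$ are occupied. Hence $i+j\leq2L$, by condition ii). The paths contain neither $a$, nor $a+e$, nor a site $b_i$ emptied earlier.

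We finish in one of two ways:
\begin{align*}
&a\to b_0\to b_1\to b_2,\quad\text{then}\quad a+e\to b_1;\\
&a+e\to b_1\to b_2,\quad\text{then}\quad a\to b_0\to b_1 .
\end{align*}
We have built two sequences of at most $CL$ rings. They touch the same set $A$ of sites and lead to the same configuration on $A$. The particle found at $b_2$ comes from $x$ in one of them, and from $x'$ in the other.

By \eqref{eforce}, each sequence is the exact list of rings touching $A$ during $[0,1]$ with probability at least $\gamma=e^{-CL\log L}$. Given either event, the configuration outside $A$ evolves by the clocks that do not touch $A$. So $\eta_1$ has the same conditional law $\pi$ in both cases. If $P$ is the unconditional law of $\eta_1$, both $\Pi_{\eta,\eta'}(x,b_2)$ and $\Pi_{\eta,\eta'}(x',b_2)$ are at least $\gamma\pi(\eta')/P(\eta')$. By the Cauchy--Schwarz inequality,
\[
c_\eta(x,x')\geq\gamma^2\sum_{\eta'}\frac{\pi(\eta')^2}{P(\eta')}\geq\gamma^2 .\qedhere
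\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l5}]
Fix $s\in[0,1)$. Let $q_i$ be the conditional law of $X_{s+i}$ given $\eta_s,\eta_{s+1},\dots,\eta_{s+i}$. The unlabelled dynamics does not depend on the tag, so
\[
q_{i+1}=q_i\Pi,\qquad\Pi=\Pi_{\eta_{s+i},\eta_{s+i+1}} .
\]
A non-negative random variable $Z$ with mean $\bar Z$ satisfies
\[
E[Z\log(Z/\bar Z)]\geq E\big[(\sqrt Z-\sqrt{\bar Z})^2\big]\geq\operatorname{Var}\sqrt Z ,
\]
because $\log a\geq2(1-a^{-1/2})$. Apply this to $q_i$ under the probability $\Pi(\cdot,o)$, and sum over $o$. Since $\Pi$ is doubly stochastic, we get
\[
\sum_xq_i\log q_i-\sum_oq_{i+1}\log q_{i+1}\geq\sum_{\{x,x'\}}\sum_o\Pi(x,o)\Pi(x',o)\big(\sqrt{q_i(x)}-\sqrt{q_i(x')}\big)^2 .
\]
Given $\eta_s,\dots,\eta_{s+i}$, the right-hand side has conditional mean
\[
\mc E_i=\sum_{\{x,x'\}}c_{\eta_{s+i}}(x,x')\big(\sqrt{q_i(x)}-\sqrt{q_i(x')}\big)^2 .
\]
A probability on the torus has entropy at most $C\log n$. Hence
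\begin{equation}
\label{eent}
\sum_{i<\Theta}\bb E\,\mc E_i\leq C\log n .
\end{equation}

In what follows, $Q$ runs over the cubes that are good for $\eta_{s+i}$, and $x$ over the particles of $Q$. Let $q_Q$ be the average of $q_i(x)$ in $Q$, and let $\omega_Q$ be the oscillation of $\sqrt{q_i(x)}$ in $Q$. By Lemma \ref{l6} and the Cauchy--Schwarz inequality, $\sum_Q\omega_Q^2\leq n^{o(1)}R\,\mc E_i$, since each pair of particles is used for a bounded number of cubes. On the other hand,
\[
\bb E\big[F(\eta_{s+i},X_{s+i})\,\big|\,\eta_s,\dots,\eta_{s+i}\big]=\sum_Q\sum_{x}\big(q_i(x)-q_Q\big)\,g(\tau_x\eta_{s+i}).
\]
We have $|\sqrt{q_i(x)}-\sqrt{q_Q}|\leq\omega_Q$ and $\sum_{Q,x}(\sqrt{q_i(x)}+\sqrt{q_Q})^2\leq4$. The absolute value of the last display is therefore at most
\[
2\|g\|_\infty\Big(R^d\sum_Q\omega_Q^2\Big)^{1/2}\leq n^{o(1)}\big(R^{d+1}\mc E_i\big)^{1/2}.
\]
Take expectations and sum over $i<\Theta$. By \eqref{eent} and $R^{d+1}\leq n^{1/4}$, the result is at most $n^{1/8+o(1)}\Theta^{1/2}=n^{-1/8+o(1)}\Theta$. It remains to integrate over $s\in[0,1)$.
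\end{proof}

\subsection{Characterization of limit points}

We first relate \eqref{ey} to the function $h$ of \eqref{ehl}.

\begin{lemma}
\label{l7}
The function $y(\cdot)$ is continuous and $y(0)=0$. For $t>0$, the point $y(t)$ is the only zero of $h(t,\cdot)$, and $u(t,y(t)-)>0$.
\end{lemma}

\begin{proof}
Continuity holds because the minimum in \eqref{ey} is attained in $[0,4t]$. By (B), $h_0(z)<0$ for $z<0$, and $h_0(z)\geq cz$ for small $z>0$. In particular $y(t)<t$ for $t>0$.

For $y\leq t$, formula \eqref{ehl} shows that $h(t,y)\leq0$ if and only if $2\sqrt{th_0(z)}\leq t-y+z$ for all $z\geq0$, that is, if and only if $y\leq y(t)$. Since $h(t,\cdot)$ is continuous and non-decreasing, it vanishes at $y(t)$ and is positive to the right of $y(t)$.

If $u(t,y(t)-)=0$, then $z=y(t)-t<0$ is a maximizer and $h_0(z)=0$, which is impossible. So $u(t,y(t)-)>0$, and $h(t,\cdot)$ is negative to the left of $y(t)$.
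\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t3}]
Consider the compact curve $\{(t,x_0+y(t)m):t\leq T\}$. It has an open neighbourhood $O^*$ on which \eqref{esand} holds w.o.p.\ with $a=2\kappa$ and $b=1-2\kappa$, for some rational $\kappa>0$. For $t>0$ this follows from Theorem \ref{t2}, Lemma \ref{l7} and $u\leq\sup u_0<1$. At $t=0$ it follows from (B) and finite speed.

Under $\mu_{1-2\kappa}$, a given set of $(L+1)^2$ sites contains fewer than five empty ones with negligible probability. By \eqref{estat} and the remark before it, w.o.p.\ $Q_{sn}$ is good at all times $s$ at which $(s,X^n_s)$ lies in a given compact subset of $O^*$.

We collect countably many statements, each true w.o.p.:
\begin{itemize}
\item the one just made, for a sequence of compact sets exhausting $O^*$;
\item the bound of Proposition \ref{p3}, for each rational $\eps>0$;
\item \eqref{estat}, for each rational $k$;
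\item \eqref{esand}, for each rational box $O$ and rational $a,b$ for which it holds w.o.p.;
\item $\sup_{t\leq Tn}|\mc M_t|\leq\eps n$, for each rational $\eps>0$.
\end{itemize}
In the last one,
\[
\mc M_t=X_t-X_0-\sum_zz\,p(z)\int_0^t\big(1-\eta_s(X_s+z)\big)\,ds .
\]
This martingale has bounded jumps at rate at most one, so the bound fails with probability at most $Ce^{-cn}$.

Take any sequence of outcomes, indexed by infinitely many $n$, that satisfies each statement eventually. We show that the suprema in Theorems \ref{t1} and \ref{t3} tend to $0$ along it. This is enough. Indeed, if one of them exceeded $\eps$ with probability at least $n^{-A}$ for infinitely many $n$, a diagonal argument would give such a sequence on which it exceeds $\eps$.

The paths $X^n$ are within $o(1)$ of uniformly Lipschitz paths. Let $x(\cdot)$ be a uniform limit along a subsequence. Let $T^*\leq T$ be the first time at which $(t,x(t))$ leaves $O^*$, with $T^*=T$ if there is none. For $t<T^*$, Proposition \ref{p3} with $g=1-\eta(z)$ gives
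\[
X^n_t=x_0+m\int_0^t\sum_{B\subset Q_{sn}}\frac{\eta_{sn}(B)}{\eta_{sn}(Q_{sn})}\big(1-\eta^B_{sn}\big)\,ds+o(1).
\]
Hence $x(t)=x_0+\tilde y(t)m$ with $\tilde y$ Lipschitz. Put $u_\pm=u(t,\tilde y(t)\pm)$. Given $0<t<T^*$ and $\eps>0$, Theorem \ref{t2} and \eqref{estat} show that
\begin{equation}
\label{edens}
u_--\eps\leq\eta^B_{sn}\leq u_++\eps\quad\text{for all }B\subset Q_{sn},
\end{equation}
for $s$ in a fixed neighbourhood of $t$ and $n$ large. Therefore, for almost every $t<T^*$,
\[
1-u_+\leq\tilde y'(t)\leq1-u_- .
\]

The function $H(t)=h(t,\tilde y(t))$ is Lipschitz, and $H(0)=0$. Let $t$ be a time at which $H$ and $\tilde y$ are differentiable and the last display holds. If $z$ is a maximizer in \eqref{ehl} at $(t,\tilde y(t))$, then
\[
s\mapsto h_0(z)-\frac{(s-\tilde y(s)+z)^2}{4s}
\]
touches $H$ from below at $s=t$, so the two derivatives agree. Using the smallest and the largest maximizer, we obtain
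\[
H'(t)=u_-\big(\tilde y'(t)-1+u_-\big)\leq0\leq u_+\big(\tilde y'(t)-1+u_+\big)=H'(t).
\]
So $H\equiv0$, and $\tilde y=y$ on $[0,T^*]$ by Lemma \ref{l7}. In particular the limit path never leaves $O^*$, and $T^*=T$. This proves Theorem \ref{t1}.

Lemma \ref{l7} now gives $u_\pm>0$. The last display then shows that $y'(t)=1-u_-=1-u_+$ for almost every $t$, which is the first assertion of Theorem \ref{t3}. For these $t$, \eqref{edens} and the continuity of $\rho\mapsto\nu_\rho(f)$ give $\bar f_{tn}\to\nu_{u(t,y(t))}(f)$. Proposition \ref{p3} with $g=f$ and dominated convergence complete the proof of Theorem \ref{t3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGRS} C.~Bahadoran, H.~Guiol, K.~Ravishankar, and E.~Saada. Euler hydrodynamics of one-dimensional attractive particle systems. {\em Ann. Probab.}, 34:1339--1369, 2006.

\bibitem{BT} R.~Baldasso and A.~Teixeira. How can a clairvoyant particle escape the exclusion process? {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 54:2177--2202, 2018.

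\bibitem{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin. Disorder, entropy and harmonic functions. {\em Ann. Probab.}, 43:2332--2373, 2015.

\bibitem{CLR} P.~Caputo, T.~M. Liggett, and T.~Richthammer. Proof of Aldous' spectral gap conjecture. {\em J. Amer. Math. Soc.}, 23:831--851, 2010.

\bibitem{Daf} C.~M. Dafermos. Polygonal approximations of solutions of the initial value problem for a conservation law. {\em J. Math. Anal. Appl.}, 38:33--41, 1972.

\bibitem{Eva} L.~C. Evans. {\em Partial differential equations}. American Mathematical Society, second edition, 2010.

\bibitem{GPV} M.~Z. Guo, G.~C. Papanicolaou, and S.~R.~S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. {\em Comm. Math. Phys.}, 118:31--59, 1988.

\bibitem{HKT} M.~R. Hil\'ario, D.~Kious, and A.~Teixeira. Random walk on the simple symmetric exclusion process. {\em Comm. Math. Phys.}, 379:61--101, 2020.

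\bibitem{Jar} M.~Jara. Nonequilibrium scaling limit for a tagged particle in the simple exclusion process with long jumps. {\em Comm. Pure Appl. Math.}, 62:198--214, 2009. arXiv:0707.4491.

\bibitem{JL} M.~Jara and C.~Landim. Nonequilibrium central limit theorem for a tagged particle in symmetric simple exclusion. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 42:567--577, 2006.

\bibitem{JLS} M.~Jara, C.~Landim, and S.~Sethuraman. Nonequilibrium fluctuations for a tagged particle in mean-zero one-dimensional zero-range processes. {\em Probab. Theory Related Fields}, 145:565--590, 2009.

\bibitem{Kip} C.~Kipnis. Central limit theorems for infinite series of queues and applications to simple exclusion. {\em Ann. Probab.}, 14:397--408, 1986.

\bibitem{KL} C.~Kipnis and C.~Landim. {\em Scaling limits of interacting particle systems}. Springer, 1999.

\bibitem{KV} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. {\em Comm. Math. Phys.}, 104:1--19, 1986.

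\bibitem{Kru} S.~N. Kru\v zkov. First order quasilinear equations in several independent variables. {\em Math. USSR Sb.}, 10:217--243, 1970.

\bibitem{Lan} C.~Landim. Conservation of local equilibrium for attractive particle systems on $\bb Z^d$. {\em Ann. Probab.}, 21:1782--1808, 1993.

\bibitem{Lig} T.~M. Liggett. {\em Interacting particle systems}. Springer, 1985.

\bibitem{Rez1} F.~Rezakhanlou. Hydrodynamic limit for attractive particle systems on $\bb Z^d$. {\em Comm. Math. Phys.}, 140:417--448, 1991.

\bibitem{Rez2} F.~Rezakhanlou. Evolution of tagged particles in non-reversible particle systems. {\em Comm. Math. Phys.}, 165:1--32, 1994.

\bibitem{Rez3} F.~Rezakhanlou. Propagation of chaos for symmetric simple exclusions. {\em Comm. Pure Appl. Math.}, 47:943--957, 1994.

\bibitem{Saa} E.~Saada. A limit theorem for the position of a tagged particle in a simple exclusion process. {\em Ann. Probab.}, 15:375--381, 1987.

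\bibitem{Sep} T.~Sepp\"al\"ainen. Coupling the totally asymmetric simple exclusion process with a moving interface. {\em Markov Process. Related Fields}, 4:593--628, 1998.

\bibitem{Set} S.~Sethuraman. Notes on hydrodynamic limits and related topics. arXiv:2608.20252, 2026.

\bibitem{SVY} S.~Sethuraman, S.~R.~S. Varadhan, and H.-T. Yau. Diffusive limit of a tagged particle in asymmetric simple exclusion processes. {\em Comm. Pure Appl. Math.}, 53:972--1006, 2000.

\bibitem{Spi} F.~Spitzer. Interaction of Markov processes. {\em Adv. Math.}, 5:246--290, 1970.

\bibitem{Var} S.~R.~S. Varadhan. Self-diffusion of a tagged particle in equilibrium for asymmetric mean zero random walk with simple exclusion. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 31:273--285, 1995.

\end{thebibliography}
\end{document}
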